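# Exact critical noise and continuous ordering of polar self-propelled particles with a short range alignment interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the variant of the Vicsek model in which a neighbour at distance $d$ has weight $a^d$. Simulations by Pattanayak and Mishra indicate that its disorder-to-order transition becomes continuous at small $a$. We prove that the transition is continuous when $a\to0$ is taken first, followed by the limits of long time and large particle number. The proof starts from the particle dynamics, holds at every density and speed, and uses no closure or assumption of molecular chaos. The critical noise strength obeys $(\eta_c\ln a)^2\to8\gamma M/(1+3M+M^2)$, where $M=\pi\rho_0$ and $\gamma\approx0.442$ is given by an explicit series. It is not monotonic in the density $\rho_0$, so the transition is re-entrant. The global velocity sets in with exponent $1/2$ and an explicit amplitude. We also obtain its full distribution in the critical window. The critical Binder cumulant is $1-\pi/6$.

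## I. Introduction

Self-propelled particles that align with their neighbours start to move together when the noise is weak [1]. For the Vicsek model, large simulations show that this transition is discontinuous and passes through travelling bands [2–4]. A modified alignment rule can change the observed nature of the transition [5,6].

Pattanayak and Mishra [6] let the alignment strength decay as $a^d$. With up to $10^4$ particles they found a discontinuous transition near $a=1$ and a continuous one at small $a$, and they estimated a tri-critical point $a\approx0.39$. They also proposed a mean-field formula for the critical noise.

Analytical work on such transitions usually starts from a reduced description. Mean-field and network models give a discontinuous transition for vectorial noise [7]. Boltzmann and Enskog theories assume molecular chaos [5,8]. Carlen, Degond and Wennberg [9] proved propagation of chaos for pair-collision models of Kac type, in which positions are absent from the outset. For a related homogeneous Boltzmann equation, an exponent $1/2$ was found in [10]. It was proved in [11], as a local bifurcation, for noise with finitely many Fourier modes.

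Here we ask what can be proved for the moving particles themselves. We derive a Kac-type process from the model of [6] as $a\to0$, at fixed speed and density. We then determine the steady states of this process above and near its threshold, with no assumption that they are close to isotropy. This turns the small-$a$ observation of [6] into a theorem in that limit and corrects the proposed critical noise. To our knowledge these results are new.

Section II defines the model and Sec. III states the results. Section IV gives the limiting equations of motion, and Sec. V discusses the scope of the results. The proofs are in Appendices A and B.

## II. Model

There are $N$ particles in a periodic square of side $L>2$, with density $\rho_0=N/L^2$. Particle $i$ has position $\mathbf r_i$ and direction $n_i=e^{i\theta_i}$. All particles are updated together:

$$
\theta_i(t+1)=\arg\Big[\sum_{j:\,d_{ij}<1}a^{d_{ij}}n_j(t)+N_i(t)\,\eta\,\zeta_i(t)\Big],\qquad
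\mathbf r_i(t+1)=\mathbf r_i(t)+v_0n_i(t+1).\tag{1}
$$

Here $d_{ij}$ is the distance between $i$ and $j$. The sum includes $j=i$, and $N_i$ is its number of terms. The $\zeta_i(t)$ are independent uniform unit vectors, and $v_0>0$. These are the update equations of [6], read with parallel updating and with the new direction in the position step, as in [2]. The initial state has any bounded probability density that does not depend on $a$.

We set

$$
\ell=|\ln a|,\qquad \eta=\sigma/\ell,\qquad M=\pi\rho_0 .
$$

For a continuous function $F$ of the directions, the steady state average is

$$
\langle F\rangle=\lim_{\tau\to\infty}\ \lim_{a\to0}\ \frac1{\tau\ell^2}\sum_{t<\tau\ell^2}\mathbb E\,F(\theta(t)).\tag{2}
$$

The inner limit exists by Theorem 2 below. The outer limit may be taken along any subsequence on which the averaged laws converge, and our results hold for every such choice.

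The global velocity and the Binder cumulant are

$$
V=\Big|\frac1N\sum_in_i\Big|,\qquad U=1-\frac{\langle V^4\rangle}{3\langle V^2\rangle^2}.
$$

## III. Analytical study

### A. Disorder-to-order transition

Let $\beta_q=4^{-q}\binom{2q}{q}$. For $n\ge0$ define

$$
H_n=(-1)^n\sum_{q\ge0}\beta_q\beta_{q+n}\Big[\frac1{(n+2q)^2}+\frac1{(n+2q+1)^2}\Big],\tag{3}
$$

where the term $1/0^2$ is omitted. Put

$$
\gamma=H_0+H_1\approx0.442,\qquad g=-H_1-H_2\approx0.511,\qquad A=\frac{\gamma(4\gamma+1/4)}{g}\approx1.75,
$$

and

$$
\sigma_c^2=\frac{8\gamma M}{1+3M+M^2},\qquad \mu=1-\frac{\sigma^2}{\sigma_c^2}.\tag{4}
$$

**Theorem 1.** *Fix $\rho_0>0$ and $v_0>0$, and let $N\to\infty$.*

*(i) If $\sigma>\sigma_c$, then $\langle V^2\rangle=O(1/N)$.*

*(ii) There are absolute constants $\mu_0,C>0$ such that, for $0<\mu<\mu_0$,*

$$
\limsup_{N}\big|\langle V^2\rangle-A\mu\big|\le C\mu^{4/3},\qquad \limsup_N\big|U-\tfrac23\big|\le C\mu^{1/3}.
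$$

*(iii) If $\mu=x/\sqrt N$ with $x\in\mathbb R$ fixed, then $z=\sqrt N\,V^2$ converges in law, with its first two moments, to the density*

$$
p_x(z)\propto\exp\Big[-\frac\gamma A(z-Ax)^2\Big],\qquad z\ge0.\tag{5}
$$

Thus order first appears at $\eta_c=\sigma_c/|\ln a|$, and $V$ grows continuously as $(A\mu)^{1/2}$. The statements hold for all the initial states allowed in Sec. II, so there is no hysteresis.

Equation (5) also fixes the diagnostics used in [6]. The limiting distribution of $N^{1/4}V$ has a single peak for every $x$. A log-concave density on the half line satisfies $1\le\langle z^2\rangle/\langle z\rangle^2\le2$. The limiting Binder cumulant therefore stays in $[1/3,2/3]$ and has no dip below its disordered value. It tends to $1/3$ as $x\to-\infty$ and to $2/3$ as $x\to+\infty$. At $x=0$ the moment ratio is $\pi/2$, which gives $U=1-\pi/6$.

### B. Density dependence

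The mean-field formula of [6] gives $\eta_c|\ln a|\to\sqrt{\rho_0/8}$. Equation (4) confirms the dependence on $a$, but not the dependence on density. The exact $\sigma_c$ grows as $\rho_0^{1/2}$ at low density, has its maximum $\sqrt{8\gamma/5}\approx0.84$ at $\rho_0=1/\pi$, and decays as $\rho_0^{-1/2}$. The reason is that the alignment rate is proportional to $M$, while the noise variance is proportional to the mean of $N_i^2$, which is $1+3M+M^2$.

Fix $\sigma$ slightly below the maximum. By Theorem 1, the system is ordered between the two densities that solve $\sigma_c=\sigma$ and disordered outside them. Re-entrance has been seen before with repulsive forces [12]. Here it arises from alignment and noise alone.

At $\rho_0=2$ we get $\sigma_c\approx0.61$. For $a=0.01$ this corresponds to $\eta_c\approx0.13$, against $0.10$ in [6]. Close agreement is not expected there, because $\eta N_i\approx0.7$ is not yet small. An earlier study by the same authors [13] reports order at $\eta=0.14$ for $a=0.01$ and the lower density $\rho_0=0.5$. This agrees with the trend of Eq. (4).

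## IV. Kinetic equations of motion

Let $\alpha_w(\Delta)=\arg(1+we^{i\Delta})$. A collision of strength $w$ between $i$ and $j$ adds $\alpha_w(\theta_j-\theta_i)$ to $\theta_i$ and $\alpha_w(\theta_i-\theta_j)$ to $\theta_j$. Call the result $\theta^{ij,w}$. On $(0,1)$ put $\nu(dw)=|\ln w|\,dw/w$, so that $\int w^n\,d\nu=n^{-2}$. Define

$$
\mathcal LF=D\sum_i\partial_i^2F+\frac1N\sum_{i<j}\int\nu(dw)\,\big[F(\theta^{ij,w})-F(\theta)\big],\qquad D=\frac{\sigma^2\,\overline{N_i^2}}{8M}.\tag{6}
$$

The bar is the average over uniform positions, for which $N_i-1$ is binomial with parameters $N-1$ and $M/N$. Hence

$$
\epsilon:=\gamma-D=\gamma\mu+O(1/N).
$$

The operator $\mathcal L$ defines a Markov process. Jumps with $w>1/2$ have finite rate, and the others have size and Lipschitz constant $O(w)$.

**Theorem 2.** *Fix $N,L,v_0,\sigma$ and $\tau$. As $a\to0$, the law of $\theta(\lfloor\tau\ell^2/2M\rfloor)$ converges weakly to the law at time $\tau$ of the process with generator $\mathcal L$ and the same initial directions.*

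For $F\in C^2$ the function $\mathcal LF$ is continuous. Every average (2) therefore satisfies

$$
\langle\mathcal LF\rangle=0.\tag{7}
$$

This is the only property of the steady state that we use.

Let $m_k=N^{-1}\sum_je^{ik\theta_j}$, so that $V=|m_1|$. Write

$$
h_k(\Delta)=\int(e^{ik\alpha_w(\Delta)}-1)\,d\nu=\sum_lc_{k,l}\,e^{il\Delta}.
$$

Since $h_k(0)=0$, we have exactly, at finite $N$,

$$
\mathcal Lm_k=-\lambda_km_k+\sum_{l\ne0}c_{k,l}\,m_{k-l}m_l,\qquad\lambda_k=Dk^2-c_{k,0}\ge Dk^2.\tag{8}
$$

*First mode.* A collision multiplies $n_i+n_j$ by $(1+w)/|1+we^{i\Delta}|$. The binomial series gives

$$
\int\Big[\frac{1+w}{|1+we^{i\Delta}|}-1\Big]d\nu=\sum_{n\in\mathbb Z}H_{|n|}e^{in\Delta}.
$$

With $G_n=H_n+H_{n+1}$ it follows that

$$
\mathcal Lm_1=\epsilon m_1-g\,m_2\bar m_1+B_1,\qquad B_1=\sum_{n\ge2}G_nm_{n+1}\bar m_n.\tag{9}
$$

*Second mode.* From $e^{2i\alpha_w}=(1+we^{i\Delta})/(1+we^{-i\Delta})$ we get $\lambda_2=4D+1/4$ and

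$$
\mathcal Lm_2=-\lambda_2m_2+m_1^2+B_2,\qquad B_2=\sum_{q\ge1}(-1)^q\Big[\frac1{q^2}-\frac1{(q+2)^2}\Big]m_{q+2}\bar m_q.\tag{10}
$$

The absolute values of the coefficients in $B_2$ add up to $5/4$.

*Bounds on the coefficients.* Each term of $|H_n|$ decreases with $n$. So $\gamma$ and $g$ are sums of positive terms, and $\sum_{n\ge2}|G_n|$ telescopes to $H_2$. Four terms for $\gamma$ and one term for $g$ give

$$
\gamma>0.44,\qquad g>0.48,\qquad H_2\le\tfrac{13}{96}+\tfrac5{32}\sum_{n\ge4}n^{-2}<0.18.\tag{11}
$$

In $L^2(d\Delta/2\pi)$ we have $\|\alpha_w'\|=w/\sqrt{2(1-w^2)}$. The Cauchy–Schwarz and Minkowski inequalities then give

$$
\sum_{l\ne0}|c_{k,l}|\le\frac\pi{\sqrt3}\|h_k'\|\le\frac{\pi k}{\sqrt6}\int_0^1\frac{|\ln w|\,dw}{\sqrt{1-w^2}}=\frac{\pi^2\ln2}{2\sqrt6}\,k<1.4\,k.\tag{12}
$$

Finally, $c_{3,0}=\sum_{p\ge1}\binom{3/2}p\binom{-3/2}p(2p)^{-2}$. The product of the binomials is $-9/4$ for $p=1$ and at most $45/64$ for $p\ge2$. Hence

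$$
c_{3,0}\le-\tfrac9{16}+\tfrac{45}{256}\big(\tfrac{\pi^2}6-1\big)<-0.44.\tag{13}
$$

## V. Discussion

In the short range limit, the model of [6] has a continuous and re-entrant transition. Its critical noise, amplitude and finite-size scaling function are explicit and do not depend on the speed.

The order of limits is part of the result: $a\to0$ comes before long times and large $N$. We have not treated $N\to\infty$ at fixed $a$, so we neither confirm nor exclude the value $0.39$ for a tri-critical point. Disorder is proved for all $\sigma>\sigma_c$, while order is proved in an interval below $\sigma_c$.

The theorem does show that a unimodal distribution and a smooth Binder cumulant arise at small $a$ when the persistence length, of order $v_0\ln^2a$, is much larger than the box. Such data alone therefore do not establish a tri-critical point of the infinite system. Because $\sigma_c$ depends on the density, the usual band mechanism [3,8] suggests a discontinuous transition in much larger boxes, except perhaps at $\rho_0=1/\pi$. This last statement is an expectation and is not proved here.

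## Appendix A: The short range limit

We prove Theorem 2. The notation $\lesssim$ hides constants independent of $\ell$. Norms and the pairing $(f,F)$ refer to normalised Lebesgue measure on the states $X=(\mathbf r,\theta)$. Put $\Lambda=\ell^{-1}\ln\ell$.

### 1. A weighted process with bounded density

Write $\zeta_i=e^{i(\theta_i+\xi_i)}$ and $w_{ij}=e^{-\ell d_{ij}}\mathbf 1_{d_{ij}<1}$. One step consists of the turn

$$
\Theta_i=\theta_i+\arg\Big(1+\sum_{j\ne i}w_{ij}e^{i(\theta_j-\theta_i)}+\eta N_ie^{i\xi_i}\Big),
$$

followed by the streaming map $T$.

The *free* step, with transition operator $P_0$, sets all $w_{ij}=0$ but keeps the $N_i$. For each fixed $\xi$ it is a measure-preserving bijection. Its turning angles have the density

$$
q_s(\phi)=\frac{\cos\phi}{\pi\sqrt{s^2-\sin^2\phi}},\qquad |\phi|<\arcsin s,\quad s=\eta N_i .
$$

Call a pair *close* if $d_{ij}\le10\Lambda$. Let $\mathcal N$ be the set of states with a close pair. Its measure is $O(\Lambda^2)$. Outside $\mathcal N$ all $w_{ij}\le\ell^{-10}$. Since $q_s$ has only inverse square root singularities, the true and free steps there differ by $O(\ell^{-4})$ in total variation.

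Fix a small $\delta>0$ and let $\Omega=\sum_{i<j}w_{ij}$. Set $\omega(\mathbf r)=e^{-\kappa\Omega}$ if at most one pair is close and all $w_{ij}\le1-\delta$. Set $\omega=0$ otherwise. Let $P$ be the true transition operator multiplied by $\omega$.

Suppose $\omega>0$ and fix $\mathbf r$ and $\xi$. The map $\theta\mapsto\Theta$ is $O(\eta)$-close in $C^1$ to a single collision. That collision has Jacobian

$$
1-2\alpha_w'=\frac{1-w^2}{|1+we^{i\Delta}|^2}\ge\frac\delta2 .
$$

Also $\|\partial\Theta/\partial\theta-I\|\lesssim\Omega$. So the map is a local diffeomorphism of degree one, hence a diffeomorphism, with Jacobian at least $e^{-\kappa_0\Omega}$ for some $\kappa_0=\kappa_0(\delta,N)$. For $\kappa\ge\kappa_0$ this gives $P^*1\le1$. The weighted densities $f_t=(P^*)^tf_0$ are then bounded uniformly in $t$ and $\ell$.

Take $\psi\in C_c^\infty(0,\infty)$ and put $f=\ell^{-2}\sum_t\psi(t/\ell^2)f_t$. This function is bounded, and $\|f-P^*f\|_\infty\lesssim\ell^{-2}$. Therefore

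$$
f=P_0^*f+e,\qquad|e|\lesssim\mathbf 1_{T\mathcal N}+\ell^{-2}+e',\tag{A1}
$$

where $e'\ge0$ is bounded and $\|e'\|_1\lesssim\ell^{-4}$. In particular $\|e\|_1+\|e\|_2^2\lesssim\Lambda^2$.

**Lemma.** *Let $\bar f(\theta)$ be the average of $f$ over all positions. As $\ell\to\infty$:*

*(a) $(f-\bar f,\varphi)\to0$ for every fixed integrable $\varphi$.*

*(b) $(f-\bar f,S)\to0$ for $S=\ell^2\Phi(\ell\mathbf r_{12},\theta)$, where $\mathbf r_{12}=\mathbf r_1-\mathbf r_2$ and $|\Phi(\mathbf y,\theta)|\lesssim e^{-|\mathbf y|}$.*

Part (b) is molecular chaos on the collision set. The next two subsections prove the Lemma.

### 2. Scales larger than the interaction range

We use Hörmander's commutator idea [14] in discrete form.

Write $P_0^*f=(\mathcal Cf)\circ T^{-1}$. At fixed $\mathbf r$, the operator $\mathcal C$ is a convolution in $\theta$ with a real Fourier multiplier $\hat q(p)$. Each $q_s$ is at least $c/\eta$ on $[-\eta,\eta]$. Hence

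$$
1-\hat q^2\gtrsim\min(1,\eta^2p_1^2),\qquad(1-\hat q)^2\lesssim1-\hat q^2 .
$$

By (A1), $\|f\|_2^2-\|\mathcal Cf\|_2^2\lesssim\Lambda^2$. Let $R_h$ rotate $\theta_1$ by $h$. Parseval's identity gives

$$
\|f\circ T-f\|_2\lesssim\Lambda,\qquad\|f\circ R_h-f\|_2\lesssim\Lambda(1+\ell|h|).
$$

The composition $R_hT^{-m}R_{-2h}T^mR_h$ moves $\mathbf r_1$ by $2mv_0\sin h\;n_1^\perp$ and changes nothing else. For $1/\ell\le y\le\ell$, choose $m\asymp\sqrt{y\ell}$ and $\sin h=y/(2mv_0)$. Since all the factors preserve the measure,

$$
\|f(\mathbf r_1+yn_1^\perp,\dots)-f\|_2^2\lesssim\Lambda^2\ell\,y .
$$

Let $\hat f_{\mathbf k}$ be the Fourier coefficients of $f$ in $\mathbf r_1$. Integrate the last bound against $dy/y^2$ and use $\|f\|_2\lesssim1$. This yields

$$
\sum_{|\mathbf k|\le\ell}\int\big(|\mathbf k\cdot n_1^\perp|+\ell^{-1}\big)|\hat f_{\mathbf k}|^2\lesssim\ell^{-1}\ln^3\ell .
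$$

For $0<|\mathbf k|\le\ell$ we have $\int d\theta_1\,(|\mathbf k\cdot n_1^\perp|+\ell^{-1})^{-1}\lesssim\ln\ell/|\mathbf k|$. With $k_*=\ell^{0.97}$, the Cauchy–Schwarz inequality gives

$$
\sum_{0<|\mathbf k|\le k_*}\|\hat f_{\mathbf k}\|_1\lesssim(k_*/\ell)^{1/2}\ln^2\ell\to0.\tag{A2}
$$

The same holds for every particle. This proves (a) for trigonometric polynomials, and hence in general.

### 3. The scale of the interaction range

Since $f$ is bounded, we may approximate $\Phi$ in $L^1$. So assume that $\Phi$ is smooth, has compact support, and vanishes near $\sin(\theta_1-\theta_2)=0$. Let $S^{\mathbf h}=\ell^2\Phi(\ell(\mathbf r_{12}-\mathbf h),\theta)$. We claim that

$$
(f,S^{\mathbf h}-S)\to0\quad\text{uniformly for }|\mathbf h|\le h_0=\ell^{-0.95}.\tag{A3}
$$

Put $K=\lfloor\ell^{0.1}\rfloor$ and $d_*=C_0K^2/\ell$. For large $C_0$, the pair separations along any free path of $K$ steps stay within $d_*/10$ of those along the straight paths through either endpoint.

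Let $\mathcal B$ be the set of states for which, at some $1\le s\le K$, some pair distance in $T^{-s}X$ is within $d_*$ of $0$ or $1$. Then

$$
\int_{\mathcal B}|S^{\mathbf h}|\lesssim Kd_*.\tag{A4}
$$

For a pair other than $(1,2)$, this holds because its separation is uniform given $\mathbf r_{12}$ and $\theta$. For the pair $(1,2)$, we have $|\mathbf r_{12}|\le d_*$ on the support of $S^{\mathbf h}$, and $n_1-n_2$ has a bounded density there.

Iterating (A1) gives

$$
(f,S^{\mathbf h})=(f,P_0^KS^{\mathbf h})+\sum_{s<K}(e,P_0^sS^{\mathbf h}).
$$

A free path that starts in $T\mathcal N$ lies in $\mathcal B$ after $s<K$ steps. By (A4) and the invariance of Lebesgue measure, the sum is $O(K^2d_*+K\ell^{-2})=o(1)$. It remains to show that $\|P_0^K(S^{\mathbf h}-S)\|_1\to0$. We remove three kinds of paths.

- If the straight path from the starting point comes within $d_*/2$ of some circle $d_{ij}=1$ at a time $0\le s<K$, then the endpoint lies in $\mathcal B$. These starting points contribute $o(1)$. For all others, the numbers $N_i(s)$ do not depend on the noise.
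- If $|\sin(\theta_1-\theta_2)|$ is initially small enough, both $S^{\mathbf h}$ and $S$ vanish at the endpoint.
- Discard the noise sequences whose first step has $|\cos\xi_1|<\delta'$ or $|\cos\xi_2|<\delta'$. This costs $O(\delta')$, because the endpoint is Lebesgue distributed for each fixed noise sequence.

For the remaining paths, solve $Kv_0(\phi_1n_1^\perp-\phi_2n_2^\perp)=\mathbf h$, using the initial directions. Then $|\phi_i|\lesssim h_0/K=o(\eta)$. Add $\phi_1$ and $\phi_2$ to the first turning angles of particles 1 and 2. This changes $\xi_1,\xi_2$ by $o(1)$, with Jacobian $1+o(1)$. The noise values missed by this change of variables cost another $O(\delta')$.

The final angles change by $o(1)$. The final $\mathbf r_{12}$ changes by $\mathbf h+O(h_0K/\ell)=\mathbf h+o(1/\ell)$. So $S^{\mathbf h}$ on the modified path equals $S$ on the original path, up to $o(\ell^2)\mathbf 1_{|\mathbf r_{12}|\le C/\ell}$. This error has integral $o(1)$. Letting $\delta'\to0$ proves (A3).

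Now average (A3) over $\mathbf h$ with the kernel $k_*^2J(k_*\mathbf h)$. Here $J$ is a Schwartz function of integral one whose Fourier transform is supported in the unit disc. The range $|\mathbf h|>h_0$ is negligible because $k_*h_0\to\infty$. Only the modes $|\mathbf k|\le k_*$ of $f$ remain. Since $\int|S|\,d\mathbf r_1\lesssim1$, the nonzero modes are negligible by (A2). The zero mode gives $(\bar f,S)$. This proves (b).

### 4. Identification of the limit

For smooth $F(\theta)$ we have, in $L^1$,

$$
\ell^2(PF-F)=\frac{\sigma^2}4\sum_iN_i^2\partial_i^2F+\sum_{i<j}\ell^2\Phi_{ij}(\ell\mathbf r_{ij},\theta)+o(1),\tag{A5}
$$

where

$$
\Phi_{ij}(\mathbf y,\theta)=\mathbf 1_{w\le1-\delta}\,e^{-\kappa w}F(\theta^{ij,w})-F(\theta),\qquad w=e^{-|\mathbf y|}.
$$

Outside $\mathcal N$ this is Taylor's formula, since $q_s$ has mean zero and variance $s^2/2+O(s^4)$. States with exactly one close pair contribute an error $O(\ell^2\eta\Lambda^2)$. States with more contribute $O(\ell^2\Lambda^4)$. Both errors vanish.

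By (A5), the functions $(f_{\lfloor\tau\ell^2\rfloor},F)$ are asymptotically equicontinuous in $\tau$. Apply the Lemma to (A5). Note that $d^2\mathbf y$ becomes $2\pi\,d\nu$ and that $2\pi/L^2=2M/N$. Every limit point then solves the weak forward equation for $2M\mathcal L$, with each jump weighted by $\mathbf 1_{w\le1-\delta}e^{-\kappa w}$.

This equation has a unique solution. Its backward equation is a heat equation perturbed by an operator that loses one Sobolev derivative, so it has smooth solutions. Hence the weighted expectations of $F$ converge for $\kappa\ge\kappa_0$.

These expectations are uniformly bounded and analytic in $\operatorname{Re}\kappa>0$. By Vitali's theorem they converge for every $\kappa>0$. The weights lie in $[0,1]$, and taking $F=1$ shows that their mean tends to $1-O(\kappa+\delta^2)$. Letting $\kappa,\delta\to0$ removes the weights and proves Theorem 2. ∎

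## Appendix B: Study of the steady state

We prove Theorem 1. We may assume that $D\ge0.43$ and that $D$ is bounded. Constants are now independent of $N$, and $x_k=|m_k|^2$.

Let $\Gamma(F,F')=\mathcal L(FF')-F\mathcal LF'-F'\mathcal LF$. Since $|\alpha_w|\le\pi w/2$, we have $\Gamma(m_k,\bar m_k)\lesssim k^2/N$. If $|\partial_iF_j|\lesssim1/N$ and $\Psi$ is smooth, Taylor's formula gives the chain rule

$$
\mathcal L\Psi(F_1,F_2,\dots)=\sum_j\partial_j\Psi\;\mathcal LF_j+O(1/N).\tag{B1}
$$

### 1. A Lyapunov function and the disordered state

For $k\ge3$ put $\lambda_k^0=0.43k^2-c_{k,0}$. By (12) and (13), $\sum_{l\ne0}|c_{k,l}|\le0.98\lambda_k^0$. Each product in (8) is bounded by $|m_j|$, with $j=\max(|l|,|k-l|)\ge2$. Using $2|m_k||m_j|\le x_k+x_j$, we find that $y_k=x_k/\lambda_k^0$ satisfies

$$
\mathcal Ly_k\le-x_k+\sum_{j\ge2}p_{kj}x_j+C/N,\qquad p_{kj}\ge0,\quad\sum_jp_{kj}\le0.98.\tag{B2}
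$$

Let $Q=\operatorname{Re}(m_2\bar m_1^2)$. By (9) and (10), the terms in $Q$ cancel in $\mathcal L(V^2+gx_2)$. The damping of $x_2$ is $2g\lambda_2\ge3.94g$. The terms from $B_1$ and $B_2$ are bounded by a combination of the $x_j$, $j\ge2$, with total coefficient

$$
2H_2+\tfrac52g\le3.25g,
$$

by (11). So $y_2=(V^2+gx_2)/(3.94g)$ also obeys (B2), with the extra term $2\epsilon V^2/(3.94g)$ on the right.

For $k\ge2$ let $u_k=k^{-2}+|G_k|+|G_{k-1}|$. The row vector $b=\sum_{n\ge0}up^n$ is summable and satisfies $b-bp=u$. Define

$$
W=\sum_{k\ge2}b_ky_k=b_*V^2+\mathcal X,\qquad Z=\sum_{k\ge2}u_kx_k,\qquad b_*=\frac{b_2}{3.94g}.
$$

Then $W\in C^2$ and $x_2\lesssim\mathcal X\lesssim Z$. Also $|B_1|\lesssim Z$ and $|B_2|\lesssim V\sqrt Z+Z$. Equations (B2), (9) and (10) give

$$
\mathcal LW\le2b_*\epsilon V^2-Z+C/N,\tag{B3}
$$

$$
\mathcal LV^2=2\epsilon V^2-2gQ+O(VZ)+\Gamma(m_1,\bar m_1),\tag{B4}
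$$

$$
\mathcal LQ=-(\lambda_2-2\epsilon)Q+V^4+O\big(V^3\sqrt Z+VZ\big)+O\Big(\frac{V+\sqrt Z}N+\frac1{N^2}\Big).\tag{B5}
$$

Note that $|Q|\lesssim V^2\sqrt Z$. For a small fixed $c_0>0$, the function $W_1=W-c_0Q$ is comparable to $W$. By Young's inequality,

$$
\mathcal LW_1\le2b_*\epsilon V^2-c(Z+V^4)+C/N,\qquad Z+V^4\gtrsim W_1^2.\tag{B6}
$$

Average this using (7). For $\epsilon<0$ we get $\langle V^2\rangle\lesssim1/(N|\epsilon|)$, which proves (i). In all cases,

$$
\langle Z+V^4\rangle\lesssim\max(\epsilon,0)^2+1/N.\tag{B7}
$$

### 2. The broken symmetry state

Fix a small $\epsilon>0$. The $O(1/N)$ dependence of $\epsilon$ on $N$ affects only the terms written $O(1/N)$, whose constants may depend on $\epsilon$. The other constants do not.

*Upper bound on $V$.* By (B6), $\mathcal LW_1\le-c\epsilon^2+C/N$ where $W_1\ge C_1\epsilon$. Apply (7) and (B1) to a nondecreasing function of $W_1$ whose slope is $0$ below $C_1\epsilon$ and $1$ above $2C_1\epsilon$. This gives

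$$
\operatorname{Prob}(W_1>2C_1\epsilon)=O(1/N).
$$

Let $\chi(W_1)$ be smooth and nonincreasing, equal to $1$ below $2C_1\epsilon$ and to $0$ above $3C_1\epsilon$. Then $\chi'\mathcal LW_1\ge0$ for large $N$. On the support of $\chi$ we have $V^2+x_2\lesssim\epsilon$.

*Lower bound on $V$.* We work on this support. Subtracting $b_*$ times (B4) from (B3) gives

$$
\mathcal L\mathcal X\le-Z/2+CV^4+C/N.
$$

Let $R=(V^2+1/N)^{1/2}$. It is convex in $m_1$, so jumps contribute at least their linear part. Its Hessian has trace at least $1/R$. The matrix $\sum_i\partial_im_1\otimes\partial_im_1$ has eigenvalues $(1\pm|m_2|)/2N\ge1/4N$. Hence

$$
\mathcal LR\ge\frac{\epsilon V^2+D/4N}{R}-CV\sqrt Z-CZ\ge\epsilon R-CV\sqrt Z-CZ .
$$

For $Y=R-\mathcal X/\epsilon$, Young's inequality now gives

$$
\mathcal LY\ge\frac{\epsilon R}2+\frac Z{4\epsilon}-\frac{CV^4}\epsilon-O(1/N).
$$

Put $\delta=c_1\epsilon^{2/3}$ with $c_1$ small, and suppose $Y\le2\delta$. If $V\le4\delta$, then $CV^4/\epsilon\le\epsilon R/4$. If $V>4\delta$, then $\mathcal X/\epsilon\ge V/2$. In that case $Z/4\epsilon\gtrsim V$, which dominates $V^4/\epsilon\lesssim\sqrt\epsilon\,V$. In both cases

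$$
\mathcal LY\ge\frac{\epsilon R}4-O(1/N)\ge\frac{\epsilon}{4\sqrt N}-O(1/N).
$$

Choose a smooth nondecreasing $\psi$, positive on the range of $Y$, with slope $1$ below $\delta$ and $0$ above $2\delta$. Apply (7) and (B1) to $\psi(Y)\chi(W_1)$. We obtain $\operatorname{Prob}(Y\le\delta,\ \chi=1)=O(N^{-1/2})$. Since $Y\le V+N^{-1/2}$,

$$
\operatorname{Prob}\big(\tfrac12c_1\epsilon^{2/3}\le V\le C\sqrt\epsilon\big)\to1.\tag{B8}
$$

*Amplitude.* By (B8) we may apply (7) and (B1) to $\ln V^2$ and to $Q/V^2$, after smoothing both in $V<\delta/4$. The complement of the event in (B8) contributes $o(1)$. On the event, (B7) gives $\langle Z/V\rangle\lesssim\epsilon^{4/3}$ and $\langle V\sqrt Z\rangle\lesssim\epsilon^{3/2}$ as $N\to\infty$. Then (B4) and (B5) give

$$
g\langle Q/V^2\rangle=\epsilon+O(\epsilon^{4/3}),\qquad\langle V^2\rangle=\lambda_2\langle Q/V^2\rangle+O(\epsilon^{4/3}).
$$

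Because $\lambda_2=4\gamma+1/4-4\epsilon$, this means $\langle V^2\rangle=A\mu+O(\mu^{4/3})$. Averaging (B4) and (B5) directly gives

$$
\langle V^4\rangle=\frac{\lambda_2\epsilon}g\langle V^2\rangle+O(\epsilon^{5/2}).
$$

This proves (ii).

### 3. The critical window

Let $\epsilon=\gamma x/\sqrt N+O(1/N)$. The scale $V\sim N^{-1/4}$ is familiar from mean-field spin and diffusion models [15]. We use the perturbed test function method [16].

*Moments.* By (B7), $\langle Z+V^4\rangle\lesssim1/N$. So $z=\sqrt NV^2$ is tight, and the empirical distribution of the directions tends to the uniform one in probability.

The Cauchy–Schwarz inequality gives $|\partial_iW_1|\lesssim\sqrt{W_1}/N$, and hence $\Gamma(W_1,W_1)\lesssim W_1/N+N^{-3}$. Applying (7) to $W_1^2$ and using (B6),

$$
\langle W_1^3\rangle\lesssim|\epsilon|\langle W_1^2\rangle+\langle W_1\rangle/N+N^{-3}\lesssim N^{-3/2}.
$$

Thus $\langle z^3\rangle$ is bounded, and convergence in law implies convergence of the first two moments.

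*Noise strength.* The quantities $N\Gamma(m_1,\bar m_1)$ and $N\Gamma(m_1,m_1)$ are bounded averages over pairs of continuous kernels. They converge to their values for uniform directions. The second value is $0$ by rotation symmetry.

For the first, let $\Sigma$ and $\Sigma'$ be the values of $n_i+n_j$ before and after a collision. The collision maps $e^{i\Delta}$ to $(e^{i\Delta}+w)/(1+we^{i\Delta})$, whose mean is $w$. After integrating over $\nu$ and averaging over $\Delta$, the quantity $|\Sigma'|^2-|\Sigma|^2$ gives $2$, and $\operatorname{Re}\,\bar\Sigma(\Sigma'-\Sigma)$ gives $2(H_0+H_1)=2\gamma$. So $|\Sigma'-\Sigma|^2$ gives $2-4\gamma$, and

$$
N\Gamma(m_1,\bar m_1)\to2\gamma+\tfrac12(2-4\gamma)=1 .
$$

*Limiting equation.* Take $\varphi\in C_c^\infty[0,\infty)$. Only states with $V\lesssim N^{-1/4}$ matter. Equation (7) for $\sqrt N\varphi(z)$, together with (B4), gives

$$
\big\langle(2\gamma xz-2gNQ+1)\varphi'(z)+z\varphi''(z)\big\rangle\to0.\tag{B9}
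$$

Next apply (7) to $NQ\varphi'(z)$. Besides the first two terms of (B5), three errors occur.

- The remainders of (B5) contribute $O(N^{1/4}\sqrt Z+N^{3/4}Z+N^{-1/4})$.
- We have $|NQ|\lesssim\sqrt{NZ}$ and $|\mathcal L\varphi'(z)|\lesssim N^{-1/2}+\sqrt Z+N^{1/4}Z$. So $NQ\,\mathcal L\varphi'(z)=O(\sqrt Z+N^{3/4}Z)$.
- We have $|\partial_i\varphi'(z)|\lesssim N^{-3/4}$ and $|\partial_iQ|\lesssim(V^2+V\sqrt Z)/N$. So $N\Gamma(Q,\varphi'(z))=O(N^{-1/4}+\sqrt Z)$.

Each error has mean $O(N^{-1/4})$. Hence $\lambda_2\langle NQ\varphi'\rangle=\langle z^2\varphi'\rangle+o(1)$.

Insert this into (B9) and use $g/\lambda_2\to\gamma/A$. Every limit law $p$ of $z$ satisfies

$$
\int\Big[\Big(2\gamma xz-\frac{2\gamma}Az^2+1\Big)\varphi'+z\varphi''\Big]dp=0 .
$$

On $z>0$ this says $p'=2\gamma(x-z/A)\,p$, whose solution is (5). Choosing $\varphi'(0)\ne0$ excludes an atom at $z=0$. This proves (iii). ∎
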